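\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{fullpage}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\lplus}{\mathfrak h}
\newcommand{\hairy}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\ext}{\bigwedge\nolimits}
\newcommand{\SF}[1]{\mathbb S_{#1}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

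\title{Hairy graphs, double covers and modular symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the generalized Morita class obtained by assembling four rank one hairy graph classes along a tetrahedron is non-zero. It therefore generates $H_8(\Out(F_7);\Q)$, a group which Bartholdi found by computer. The class dies in $\GL_7(\Z)$, and we detect it with a modular symbol attached to the double covers of a graph.

We also use modular symbols to show that modular forms occur in the hairy graph homology of the Lie operad in every rank $n\geq2$. In particular the dimension of $H_{n-1}(\Out(F_n);\det)$ is at least that of the space of modular forms of weight $n$, and so is unbounded.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{Ko} Kontsevich showed that the rational homology of the groups $\Out(F_n)$ can be read off from the cohomology of the Lie algebra $\lplus$ of positive degree symplectic derivations of a free Lie algebra. Morita \cite{Mo} multiplied two of his trace cocycles on $\lplus$ to get classes $\mu_k\in H_{4k}(\Out(F_{2k+2}))$, and Morita and Conant--Vogtmann \cite{CV} extended this to a class $\mu_Q$ for each connected graph $Q$ with vertices of odd valence. Conant, Kassabov and Vogtmann \cite{CKV1,CKV2} then placed these constructions in a general framework, in which hairy graph classes of small rank are \emph{assembled} into classes for $\Out(F_n)$. A topological version was given by Conant, Hatcher, Kassabov and Vogtmann \cite{CHKV}.

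The difficulty has always been to show that an assembled class is non-zero. For the classes $\mu_Q$ this is Question 31 of Bridson and Vogtmann \cite{BV}. Kupers, Miller and Patzt recently proved that all of the original classes $\mu_k$ are non-zero (\cite{KMP}; see \cite[\S1]{GVW}). These correspond to graphs $Q$ with two vertices. To our knowledge no $\mu_Q$ with more than two vertices was known to be non-zero. The first such classes lie in $H_8(\Out(F_7);\Q)$, which is one-dimensional by a computer calculation of Bartholdi \cite{Ba}. Whether Bartholdi's class is assembled was left open in \cite{CHKV}. Grego, V\'itek and Willwacher \cite{GVW} have since shown that the first two Eisenstein classes of \cite{CKV1} vanish, and that some classes below the virtual cohomological dimension are not assembled. In their tables, which are complete for $n\leq8$, Bartholdi's is the only class in $H_i(\Out(F_n);\Q)$ with $0<i<2n-4$.

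In this paper we prove that $\mu_Q\neq0$ when $Q$ is the tetrahedron, so that Bartholdi's class is a generalized Morita class. More precisely, for a connected trivalent graph $Q$ with four vertices, $\mu_Q$ is non-zero if and only if $Q$ has no loop (Theorem~\ref{thm:tetra}). The proof uses no computer. These classes map to zero in the homology of $\GL_7(\Z)$. However, each double cover of a rank seven graph gives a six-dimensional projective representation of a finite index subgroup of $\Out(F_7)$, and we obtain the cocycle we need by adding up contributions from all of these.

We next turn to hairy graph homology itself. The papers \cite{CKV1,CKV2} show that its rank two part is governed by classical modular forms. We prove that modular forms appear in every rank $n$, in homological degree $n-1$ (Theorem~\ref{thm:modular} and Corollary~\ref{cor:hairy}). A special case is the inequality
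$$\dim H_{n-1}(\Out(F_n);\det)\geq\dim\cM_n,$$
where $\cM_n$ is the space of modular forms of weight $n$ for $\SL_2(\Z)$. These groups were computed for $n\leq 8$ in \cite{BW,GVW}, where they have dimension at most one, and they are non-zero for even $n\geq4$ by \cite{KMP}.

Our tools have well-known sources. Intersecting the symmetric space of a Levi subgroup with a unipotent radical is an idea of Ash and Borel \cite{AB}. The representations attached to finite covers were studied by Grunewald and Lubotzky \cite{GL}. The connection between $H^{n-1}(\SL_n(\Z))$ and modular forms is known from Eisenstein cohomology; see Bergeron, Charollois and Garc\'ia \cite{BCG} and Branchereau \cite{Br}. We prove the facts we need about general linear groups, but claim no novelty for them. What is new is their application to $\Out(F_n)$. We do not settle the question of Bridson and Vogtmann for larger graphs.

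The paper is organized as follows. In Section~\ref{sec:review} we recall hairy graph homology and the classes $\mu_Q$. In Section~\ref{sec:symbols} we set up modular symbols, and in Section~\ref{sec:covers} we use them with double covers to evaluate $\mu_Q$. Section~\ref{sec:modular} treats modular forms. Section~\ref{sec:implications} collects the consequences and says what remains open.

\section{Review of hairy graph homology and generalized Morita classes}\label{sec:review}

Homology and cohomology have coefficients in $\C$ unless others are shown. This does not affect statements about dimensions or about the non-vanishing of rational classes. We write $H=H_1(F_n;\C)$ and $\det=\ext^nH$. As a representation of $\Out(F_n)$, $\det$ has order two.

\subsection{Hairy graph homology}
Let $\Gamma_{n,s}$ be the group of homotopy classes of homotopy equivalences of a connected rank $n$ graph, relative to $s$ leaves. Thus $\Gamma_{n,0}=\Out(F_n)$ and $\Gamma_{n,1}=\Aut(F_n)$, and for $n\geq2$ there is an extension
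\begin{equation}\label{eq:extension}
1\to F_n^s\to\Gamma_{n,s}\to\Out(F_n)\to1.
\end{equation}
Let $\hairy_V$ be the hairy graph complex of the Lie operad with hairs labeled by a vector space $V$. We write $H_{k,n}(\hairy_V)$ for the $k$th homology of the subcomplex spanned by connected graphs of rank $n$. The only fact we need about it is the isomorphism
\begin{equation}\label{eq:hairy}
H_{k,n}(\hairy_V)\cong\bigoplus_{s\geq0}H^{2n+s-2-k}(\Gamma_{n,s})\otimes_{\Sym_s}(V^{\otimes s}\otimes\sgn)
\end{equation}
for $n\geq2$; see \cite[\S11]{CKV1} and \cite{CHKV}. Let $\SF\lambda$ denote the Schur functor of a partition $\lambda$.

\begin{lemma}\label{lem:summand}
For $n\geq2$, the $\GL(V)$-module $H_{k,n}(\hairy_V)$ has a summand isomorphic to
$$\bigoplus_\lambda H^{2n-2-k}(\Out(F_n);\SF\lambda H^*)\otimes\SF\lambda V.$$
\end{lemma}

\begin{proof}
The abelianized Fox Jacobian of an automorphism of $F_n$ has determinant a signed monomial. Taking the exponent gives a class $\kappa\in H^1(\Aut(F_n);H)$, whose restriction to the inner automorphisms is $\pm(n-1)$ times the abelianization map. Pull $\kappa$ back to $\Gamma_{n,s}$ in each of the $s$ possible ways. Multiplying by these $s$ classes and contracting coefficients gives a map $H^p(\Out(F_n);(H^*)^{\otimes s})\to H^{p+s}(\Gamma_{n,s})$. Its composition with the edge map
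$$H^{p+s}(\Gamma_{n,s})\to H^p(\Out(F_n);H^s(F_n^s))$$
of \eqref{eq:extension} is multiplication by $\pm(n-1)^s$, so the edge map is onto. It is $\Sym_s$-equivariant, and $H^s(F_n^s)=(H^*)^{\otimes s}\otimes\sgn$. The lemma now follows from \eqref{eq:hairy} and the Cauchy formula $S^s(H^*\otimes V)=\bigoplus_{|\lambda|=s}\SF\lambda H^*\otimes\SF\lambda V$.
\end{proof}

\subsection{Generalized Morita classes}\label{sec:morita}
We follow the description in \cite{CHKV}. The group $\Gamma_{1,s}$ is $\Z^{s-1}\rtimes\Z/2$, where $\Z^{s-1}$ wraps the leaves around the circle. For $s$ odd the fundamental class of $\Z^{s-1}$ generates $H_{s-1}(\Gamma_{1,s})$. One places such a class at each vertex of a graph and glues along the edges.

Explicitly, let $Q$ be a finite connected graph whose vertices have odd valence at least three. Let $G$ be obtained from $Q$ by attaching an oriented circle $a_v$ at each vertex $v$, and identify $\pi_1G$ with $F_n$. We regard a half-edge $h$ at $v$ as an oriented edge starting at $v$, and write $\bar h$ for its reverse. For a half-edge $h$ of $Q$ at $v$, let $t_h$ be the homotopy equivalence of $G$ which sends $h$ to the path $a_vh$ and fixes all vertices and all other edges. The $t_h$ commute up to homotopy, and the product of those at a single vertex is homotopic to the identity. So we have a homomorphism
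$$A_Q=\bigoplus_v\Z^{|v|}/\Z(1,\ldots,1)\longrightarrow\Out(F_n),$$
where $|v|$ is the valence of $v$ in $Q$.

\begin{definition}
The \emph{generalized Morita class} $\mu_Q\in H_*(\Out(F_n))$ is the image of the fundamental class of the free abelian group $A_Q$.
\end{definition}

The sign of $\mu_Q$ is fixed by ordering the half-edges at each vertex and using all but the last as a basis. If $Q$ is trivalent with $m$ vertices then $\mu_Q\in H_{2m}(\Out(F_{3m/2+1}))$. For $m=4$ this is $H_8(\Out(F_7))$.

\section{Modular symbols}\label{sec:symbols}

\subsection{Cohomology classes from submanifolds}\label{sec:cycles}
Let a discrete group $\Gamma$ act smoothly and properly on a contractible manifold $X$, and let $M$ be a finite-dimensional complex representation of $\Gamma$. Consider a formal sum $\sum_iX_i\otimes m_i$, where $m_i\in M$ and the $X_i$ form a locally finite family of properly embedded, co-oriented submanifolds of codimension $p$. Reversing a co-orientation changes the sign of the term. If the sum is $\Gamma$-invariant, it is a locally finite cycle on the orbifold $\Gamma\backslash X$, and its Poincar\'e dual is a class in $H^p(\Gamma;M)$.

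We use two standard properties of this class. Its value on a transverse cycle is the weighted intersection number. If $f\colon Y\to X$ is equivariant for a homomorphism $\Gamma'\to\Gamma$ and is transverse to every $X_i$ with $m_i\neq0$, then the class pulls back to that of $\sum_if^{-1}(X_i)\otimes m_i$.

\subsection{Orthogonal splittings}
Let $\Lambda$ be a lattice, i.e. a free abelian group of finite rank. Let $X$ be the space of inner products on $\Lambda_\R=\Lambda\otimes\R$, with its proper action of $\GL(\Lambda)$. We write $q(v)$ for $q(v,v)$. For complementary subspaces $K',L'$ of $\Lambda_\R$, let $X(K',L')$ be the set of $q$ for which $K'$ and $L'$ are orthogonal. It is the zero set of the submersion
\begin{equation}\label{eq:submersion}
X\to(K')^*\otimes(L')^*,\qquad q\mapsto q|_{K'\times L'}.
\end{equation}

\begin{lemma}\label{lem:finite}
Fix $d\geq1$. The submanifolds $X(K',L')$ for which the projection onto $K'$ along $L'$ lies in $\frac1d\End(\Lambda)$ form a locally finite family.
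\end{lemma}

\begin{proof}
If $q\in X(K',L')$ then the projection has norm at most one with respect to $q$. As $q$ ranges over a compact set, the projection stays in a bounded subset of the lattice $\frac1d\End(\Lambda)$.
\end{proof}

We will intersect these submanifolds with families of the following kind. Fix a decomposition $\Lambda=K\oplus L$, and let $N=\Hom(L,K)$ act on $\Lambda$ by $u(k,x)=(k+ux,x)$. Given inner products $q_K$ on $K_\R$ and $q_L$ on $L_\R$, and given $U\in N_\R$, put
\begin{equation}\label{eq:slice}
q_U(k,x)=q_K(k-Ux)+q_L(x).
\end{equation}
Then $u\cdot q_U=q_{U+u}$. An element $g\in\GL(L)$ acts by replacing $(U,q_L)$ with $(Ug^{-1},g\cdot q_L)$.

\subsection{A class in degree eight}
Suppose now that $\Lambda$ has rank six. The tensor product of real vector spaces of dimensions four and two has a canonical orientation: choose bases and order their products lexicographically. Changing the bases by matrices $g_1$ and $g_2$ changes this basis by a matrix of determinant $(\det g_1)^2(\det g_2)^4>0$. So if $\Lambda=K'\oplus L'$ with $K'$ of rank four and $L'$ of rank two, then \eqref{eq:submersion} co-orients $X(K'_\R,L'_\R)$ canonically. By Lemma~\ref{lem:finite} with $d=1$, the sum over all such decompositions defines a class
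$$\zeta=\Big[\sum X(K'_\R,L'_\R)\Big]\in H^8(\PGL(\Lambda)),\qquad\PGL(\Lambda)=\GL(\Lambda)/\{\pm1\}.$$
It is natural for isomorphisms of lattices. For the same reason, if $K$ has rank four and $L$ has rank two, then $N=\Hom(L,K)\cong\Z^8$ has a canonical fundamental class $[N]$.

\begin{proposition}\label{prop:unipotent}
$\langle\zeta,[N]\rangle=\pm1$, with a sign which does not depend on $\Lambda$, $K$ or $L$.
\end{proposition}

\begin{proof}
Choose $q_K$ so that $K$ is the root lattice $A_4$, and choose $q_L$ so that $q_L(x)>2$ for all non-zero $x\in L$. Then for every $U$ the minimum of $q_U$ on $\Lambda\setminus\{0\}$ is $2$, and it is attained at the roots of $K$.

Suppose that $\Lambda=K'\oplus L'$ is orthogonal for $q_U$, with $K'$ of rank four. A minimal vector is not the sum of two non-zero orthogonal lattice vectors, so each root lies in $K'$ or in $L'$. Adjacent simple roots are not orthogonal and the Dynkin diagram is connected, so all four simple roots lie in the same summand. This summand must be $K'$, and hence $K'=K$. Then $L'$ is the graph $\{(ux,x)\}$ of some $u\in N$, and by \eqref{eq:slice} it is orthogonal to $K$ exactly when $U=u$.

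Thus the torus $N\backslash N_\R$ meets the cycle in a single point, represented by $U=0$. There the map \eqref{eq:submersion} restricts to $U\mapsto-q_K(\,\cdot\,,U\,\cdot\,)$, which is a linear isomorphism, so the intersection is transverse. The sign is universal by naturality.
\end{proof}

From now on we normalize the sign of $\zeta$ so that $\langle\zeta,[N]\rangle=1$.

\section{From double covers to the homology of $\Out(F_7)$}\label{sec:covers}

In this section $Q$ is a connected trivalent graph with four vertices, and $G$ is the rank seven graph of Section~\ref{sec:morita}.

The action on $H_1(G;\Z)$ cannot detect $\mu_Q$. It sends $A_Q$ into the unipotent group $\Hom(\Z^3,\Z^4)$, which is normalized by $\SL_3(\Z)$. The center of $\SL_3(\C)$ acts on the eighth homology of this unipotent group by a non-trivial character. By Zariski density there are no $\SL_3(\Z)$-coinvariants, and so $\mu_Q$ maps to zero in $H_8(\GL_7(\Z))$. Twisting the coefficients by a double cover will replace $\Z^3$ by $\Z^2$, and then the unipotent group has the same rank as $A_Q$.

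\subsection{The cocycle}
Let $\chi\colon F_7\to\{\pm1\}$ be a non-trivial character, and let $\Z_\chi$ be the corresponding local system on $G$. Put
$$\Lambda_\chi=H_1(F_7;\Z_\chi)=H_1(G;\Z_\chi).$$
This is a subgroup of a free abelian group of $1$-chains. Since $H_0(G;\Z_\chi)$ is finite and $G$ has Euler characteristic $-6$, it is a lattice of rank six. An automorphism of $F_7$ which preserves $\chi$ acts on $\Lambda_\chi$, and conjugation by $g$ acts as the scalar $\chi(g)$. So the stabilizer $\Gamma_\chi\leq\Out(F_7)$ of $\chi$ has a homomorphism
$$\rho_\chi\colon\Gamma_\chi\to\PGL(\Lambda_\chi).$$

\begin{definition}
Let $\Pi\in H^8(\Out(F_7))$ be the transfer of $\rho_\chi^*\zeta$ from $\Gamma_\chi$ to $\Out(F_7)$.
\end{definition}

The group $\Out(F_7)$ permutes the $127$ non-trivial characters transitively, so by naturality of $\zeta$ the class $\Pi$ does not depend on $\chi$. If $A\to\Out(F_7)$ is a homomorphism whose image fixes every character, then the double coset formula gives
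\begin{equation}\label{eq:transfer}
\langle\Pi,z\rangle=\sum_{\chi\neq1}\langle\zeta,(\rho_\chi)_*z\rangle\qquad\text{for }z\in H_8(A).
\end{equation}

\subsection{Twisted flows}
Represent $\chi$ by a choice of sign $\epsilon(e)$ for each edge $e$ of $G$, and use the same notation for the two half-edges of $e$. The twisted $1$-chains are generated by half-edges subject to $\bar h=-\epsilon(h)h$, and an edge path $h_1h_2h_3\cdots$ represents the chain
$$h_1+\epsilon(h_1)h_2+\epsilon(h_1)\epsilon(h_2)h_3+\cdots.$$
Writing a chain as $\sum x(h)h$, with one term for each edge, identifies $\Lambda_\chi$ with the group of integer-valued functions $x$ on half-edges such that
\begin{equation}\label{eq:flow}
x(\bar h)=-\epsilon(h)x(h)\quad\text{for each }h,\qquad\sum_{h\text{ at }v}x(h)=0\quad\text{for each }v.
\end{equation}
The map $t_h^2$ sends $h$ to $a_va_vh$, which has the same total sign as $h$. So $t_h^2$ fixes every $\chi$, and it acts on $\Lambda_\chi$ by
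\begin{equation}\label{eq:action}
x\longmapsto x+(1+\chi(a_v))\,x(h)\,a_v.
\end{equation}

For a non-trivial character $\chi$ of $\pi_1Q$, the solutions of \eqref{eq:flow} on $Q$ form the lattice $L_\chi=H_1(Q;\Z_\chi)$, which has rank $6-4=2$. Choose a basis $x^1,x^2$ for it. If $h_1,h_2,h_3$ are the half-edges at $v$ in order, set
$$\delta_v(\chi)=\det\begin{pmatrix}x^1(h_1)&x^1(h_2)\\x^2(h_1)&x^2(h_2)\end{pmatrix}.$$
A change of basis multiplies all four of these by the same sign, so their product is well defined.

\begin{proposition}\label{prop:formula}
We have
$$\langle\Pi,\mu_Q\rangle=\sum_\chi\prod_v\delta_v(\chi),$$
where the sum is over the seven non-trivial characters $\chi\colon\pi_1Q\to\{\pm1\}$.
\end{proposition}

\begin{proof}
Let $A=2A_Q$ be the subgroup generated by the $t_h^2$. Its fundamental class $[A]$ maps to $2^8\mu_Q$, and we apply \eqref{eq:transfer} with $z=[A]$.

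Suppose first that $\chi(a_v)=-1$ for some $v$. By \eqref{eq:action} the summand of $A$ belonging to $v$ acts trivially on $\Lambda_\chi$. So the restriction of $\rho_\chi$ to $A$ factors through $\Z^6$, and it kills $[A]$.

The remaining characters are trivial on every $a_v$, and so correspond to the non-trivial characters of $\pi_1Q$. For these $\Lambda_\chi=K\oplus L_\chi$, where $K$ has the four circles $a_v$ as a basis. By \eqref{eq:action}, $\rho_\chi$ maps $A$ to
$$N=\Hom(L_\chi,K)=\bigoplus_v\Hom(L_\chi,\Z a_v),$$
sending $t_h^2$ to $x\mapsto2x(h)a_v$. This map is block diagonal, and the block at $v$ has determinant $4\delta_v(\chi)$. Therefore $(\rho_\chi)_*[A]=2^8\prod_v\delta_v(\chi)\,[N]$. Now apply Proposition~\ref{prop:unipotent} and divide by $2^8$.
\end{proof}

Most terms of the sum vanish for a simple reason.

\begin{lemma}\label{lem:positive}
If $\chi$ is trivial on an embedded cycle of $Q$ which misses a vertex $v$, then $\delta_v(\chi)=0$.
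\end{lemma}

\begin{proof}
The cycle carries a non-zero element of $L_\chi$, and this element vanishes on every half-edge at $v$.
\end{proof}

\subsection{Calculations for graphs with four vertices}

\begin{theorem}\label{thm:tetra}
Let $Q$ be a connected trivalent graph with four vertices. Then $\mu_Q\in H_8(\Out(F_7);\Q)$ is non-zero if and only if no edge of $Q$ is a loop. In particular the class of the tetrahedron is non-zero.
\end{theorem}

\begin{proof}
Suppose $Q$ has a loop, with half-edges $h$ and $\bar h$. The automorphism of $G$ which reverses this loop interchanges $t_h$ and $t_{\bar h}$ under conjugation and fixes the other generators of $A_Q$. This reverses the orientation of $A_Q$, so $\mu_Q=-\mu_Q$.

There are two graphs without loops: the tetrahedron, and the square with two opposite edges doubled.

Let $Q$ be the tetrahedron, with vertices $1,2,3,4$. By Lemma~\ref{lem:positive}, a character can contribute only if it is $-1$ on all four triangles. The triangles generate $H_1(Q;\Z)$, so there is exactly one such character, represented by $\epsilon(e)=-1$ for all $e$. By \eqref{eq:flow} an element of $L_\chi$ is a collection of integers $x_{ij}=x_{ji}$ with $\sum_{j\neq i}x_{ij}=0$ for each $i$. Adding the equations for $i=1,2$ and subtracting those for $i=3,4$ gives $x_{12}=x_{34}$, and similarly for the other pairs of opposite edges. So the solutions are
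$$x_{12}=x_{34}=s,\qquad x_{13}=x_{24}=t,\qquad x_{14}=x_{23}=-s-t,\qquad s,t\in\Z.$$
At each vertex the three values are $s$, $t$ and $-s-t$ in some order. Hence each $\delta_v(\chi)$ is $\pm1$, and $\langle\Pi,\mu_Q\rangle=\pm1$.

Now let $Q$ be the square, with edges $e,e'$ joining $1$ to $2$, edges $f,f'$ joining $3$ to $4$, an edge $g$ joining $2$ to $3$ and an edge $g'$ joining $4$ to $1$. By Lemma~\ref{lem:positive} we need only consider the two characters which are $-1$ on both cycles of length two. They are represented by
$$\epsilon(e)=\epsilon(f)=\epsilon(g)=1,\qquad\epsilon(e')=\epsilon(f')=-1,\qquad\epsilon(g')=\pm1.$$
Let $(s,t)$ be the values of $x$ on $(e,e')$ at vertex $1$, and $(s',t')$ its values on $(f,f')$ at vertex $3$. The corresponding values at vertices $2$ and $4$ are $(-s,t)$ and $(-s',t')$. The equations \eqref{eq:flow} reduce to $s'+t'=s-t$ and $s'-t'=\epsilon(g')(s+t)$. So $s$ and $t$ are arbitrary integers, and $(s',t')$ is $(s,-t)$ or $(-t,s)$. For both characters $\delta_1=-\delta_2=1$ and $\delta_3=-\delta_4=\pm1$, so the product is $1$. Hence $\langle\Pi,\mu_Q\rangle=2$.
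\end{proof}

\section{Modular forms in every rank}\label{sec:modular}

In this section we prove the following theorem.

\begin{theorem}\label{thm:modular}
For all $n\geq2$ and $a\geq0$,
$$\dim H^{n-1}(\Out(F_n);S^aH\otimes\det)\geq\dim\cM_{n+a}.$$
\end{theorem}

Put $w=n+a$ and $m=n-2$. We assume that $w$ is even and at least four, since otherwise $\cM_w=0$. We will define a class $\zeta_d$ for each $d\geq1$, and show that every linear relation among the $\zeta_d$ also holds among the Fourier coefficients of all modular forms of weight $w$.

\subsection{The classes $\zeta_d$}
Let $\Lambda=H_1(F_n;\Z)$, and orient the sphere of rays in $\Lambda_\R^*$. For $v\in\Lambda$ and $\xi\in\Lambda^*$ with $\xi(v)=d$, let $X_{v,\xi}=X(\R v,\ker\xi)$. This is the preimage of the ray through $\xi$ under the submersion which sends $q$ to the ray through $q(v,\,\cdot\,)$, so it is co-oriented of codimension $n-1$. An element $g\in\GL(\Lambda)$ carries $X_{v,\xi}$ to $X_{gv,g\xi}$ and multiplies the co-orientation by $\det g$.

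The projection onto $\R v$ along $\ker\xi$ is $\frac1d\,v\otimes\xi$, and only finitely many pairs give the same projection. By Lemma~\ref{lem:finite} we obtain a class
$$\zeta_d=\Big[\sum_{\xi(v)=d}X_{v,\xi}\otimes v^a\Big]\in H^{n-1}(\GL(\Lambda);S^aH\otimes\det).$$
We use the same name for its pullback to $\Out(F_n)$.

\subsection{Restriction to a parabolic subgroup}
Write $\Lambda=K\oplus L$ with $K$ an oriented lattice of rank $m$ and $L=\Z^2$. Let $P=N\rtimes\SL_2(\Z)$ with $N=\Hom(L,K)$. Then $\det$ is trivial on $P$, and the projection $\Lambda\to L$ gives a map of $P$-modules $S^aH\to S^aL_\C$. Since $\SL_2(\Z)$ is virtually free, the Hochschild--Serre spectral sequence gives an inclusion
\begin{equation}\label{eq:HS}
H^1(\SL_2(\Z);H^m(N)\otimes S^aL_\C)\subset H^{m+1}(P;S^aL_\C).
\end{equation}

A point $z$ of the upper half plane $\HH$ determines the conformal class of the quadratic form $|x_1-x_2z|^2$ on $L_\R$, and this identification is $\GL_2^+(\R)$-equivariant. For $x\in L$ and $y\in L^*$ with $y(x)>0$, let $\gamma_{x,y}\subset\HH$ be the geodesic on which $x$ is orthogonal to $\ker y$, co-oriented in the same way as $X_{v,\xi}$.

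Let $\theta_x\in H^m(N)$ be the pullback of the generator of $H^m(K;\Z)$ under $u\mapsto ux$. Then $\theta_x$ is the element $x^m$ of the summand
\begin{equation}\label{eq:summand}
S^mL_\C\otimes\ext^mK_\C^*\ \subset\ \ext^m(L_\C\otimes K_\C^*)=H^m(N).
\end{equation}

\begin{proposition}\label{prop:parabolic}
Up to a sign independent of $d$, the image of $\zeta_d$ in $H^{m+1}(P;S^aL_\C)$ is the class
$$\Big[\sum_{y(x)=d}\gamma_{x,y}\otimes(\theta_x\otimes x^a)\Big]$$
in the subspace \eqref{eq:HS}.
\end{proposition}

\begin{proof}
Choose an inner product $q_K$, with dual $q_K^*$. If $m\geq2$, choose it so that $q_K(k,\,\cdot\,)$ is not proportional to an element of $K^*$ for any non-zero $k\in K$. This excludes only countably many submanifolds of positive codimension. Next choose a smooth $\SL_2(\Z)$-equivariant family of inner products $q_z$ on $L_\R$, with $q_z$ in the conformal class of $z$, such that
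\begin{equation}\label{eq:large}
4\,q_K^*(\kappa)\,q_z(x)>d^2\qquad\text{for all non-zero }\kappa\in K^*\text{ and }x\in L.
\end{equation}
This can be done by multiplying $|x_1-x_2z|^2/\operatorname{Im}z$ by a large enough smooth invariant function of $z$. Formula \eqref{eq:slice} with $q_L=q_z$ defines a $P$-equivariant map $f\colon N_\R\times\HH\to X$.

Write $v=(k,x)$ and $\xi=(\kappa,y)$. The class we want is represented on $X$ by $\sum X_{v,\xi}\otimes x^a$. The point $f(U,z)$ lies on $X_{v,\xi}$ exactly when there is a $\lambda>0$ with
\begin{equation}\label{eq:meet}
q_K(k-Ux,\,\cdot\,)=\lambda\kappa,\qquad q_z(x,\,\cdot\,)-q_K(k-Ux,U\,\cdot\,)=\lambda y.
\end{equation}
Evaluating on $v$ gives $\lambda d=\lambda^2q_K^*(\kappa)+q_z(x)$, and so $d^2\geq4q_K^*(\kappa)q_z(x)$. By \eqref{eq:large}, either $x=0$ or $\kappa=0$.

The terms with $x=0$ do not contribute. If $a>0$ their coefficient is zero. If $a=0$ then $m=w-2\geq2$, and the first equation of \eqref{eq:meet} contradicts the choice of $q_K$.

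If $\kappa=0$ then $y(x)=d$, and \eqref{eq:meet} says that $Ux=k$ and $z\in\gamma_{x,y}$. At such a point the tangent space of the sphere of rays is $K_\R^*\oplus(L_\R^*/\R y)$. The derivative of the left side of \eqref{eq:meet} is block triangular. Its diagonal blocks are $\dot U\mapsto-q_K(\dot Ux,\,\cdot\,)$ and the derivative of $z\mapsto q_z(x,\,\cdot\,)$ modulo $y$, both of which are onto. So $f$ is transverse to $X_{v,\xi}$. Up to a fixed sign, the induced co-orientation is the product of the one given by $U\mapsto Ux$ and that of $\gamma_{x,y}$.

Summing over $k$, the pullback is
$$\pm\sum_{y(x)=d}\big(\{U:Ux\in K\}\times\gamma_{x,y}\big)\otimes x^a.$$
In the torus $N\backslash N_\R$ the first factor is the preimage of a point under the submersion to $K\backslash K_\R$ given by $U\mapsto Ux$. Its dual class is therefore $\theta_x$, and the proposition follows.
\end{proof}

\subsection{The punctured torus}
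To bring this computation into $\Out(F_n)$, identify $F_n$ with the fundamental group of a torus $T$ with $m+1$ punctures. Let $K\subset\Lambda$ be spanned by the small loops $z_0,\ldots,z_m$ around the punctures. Then $K=\Z^{m+1}/\Z(1,\ldots,1)$ and $\Lambda/K=L=H_1(T;\Z)$, and we choose a splitting $\Lambda=K\oplus L$.

The pure mapping class group $B$ of the punctured torus maps to $\Out(F_n)$, and it acts on $\Lambda$ through $P$. It is an extension
$$1\to\pi_1(C)\to B\to\SL_2(\Z)\to1,$$
where $C$ is the aspherical space of $(m+1)$-tuples of distinct points of $T$, modulo translation. This is an open subset of the torus $\overline C=T^{m+1}/T$.

Pushing the $i$th puncture along a loop of class $c\in L$ acts on $\Lambda$ by $(k,x)\mapsto(k+(c\cdot x)z_i,x)$, for the appropriate sign of the intersection form. So if we use that form to identify $N$ with $L\otimes K=\pi_1(\overline C)$, the map $\pi_1(C)\to N$ is induced by the inclusion $C\subset\overline C$. The next lemma is the standard one used to find cusp forms in the cohomology of moduli spaces of pointed genus one curves; compare Getzler \cite{Ge}.

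\begin{lemma}\label{lem:sign}
The restriction $H^*(\overline C)\to H^*(C)$ is an isomorphism on the sign-isotypic parts for the action of $\Sym_{m+1}$.
\end{lemma}

\begin{proof}
The complement $\Delta=\overline C\setminus C$ is a union of diagonals. Triangulate it equivariantly so that each diagonal is a subcomplex. Each simplex is then fixed pointwise by a transposition, so the sign-isotypic part of $H_*(\Delta)$ vanishes. Since $\Sym_{m+1}$ preserves the orientation of $\overline C$, duality gives an equivariant isomorphism $H^*(\overline C,C)\cong H_{2m-*}(\Delta)$, and the lemma follows.
\end{proof}

Define
$$c_d=\Big[\sum_{y(x)=d}\gamma_{x,y}\otimes x^{w-2}\Big]\in H^1(\SL_2(\Z);S^{w-2}L_\C).$$

\begin{corollary}\label{cor:relations}
If a finite sum $\sum r_d\zeta_d$ vanishes in $H^{n-1}(\Out(F_n);S^aH\otimes\det)$, then $\sum r_dc_d=0$.
\end{corollary}

\begin{proof}
The group $\Sym_{m+1}$ acts on $\ext^mK^*_\C$ by the sign, so the summand \eqref{eq:summand} lies in the sign-isotypic part of $H^m(\overline C)$. The actions of $\Sym_{m+1}$ and $\SL_2(\Z)$ commute. By Lemma~\ref{lem:sign} there is therefore an $\SL_2(\Z)$-equivariant map $H^m(C)\to S^mL_\C$ which sends the restriction of $\theta_x$ to $x^m$ for all $x$.

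Restrict the relation to $B$ and project the coefficients to $S^aL_\C$. The analogue of \eqref{eq:HS} for $B$ is an inclusion
$$H^1(\SL_2(\Z);H^m(C)\otimes S^aL_\C)\subset H^{m+1}(B;S^aL_\C).$$
By Proposition~\ref{prop:parabolic} and naturality, the image of each $\zeta_d$ lies in this subspace. The map induced by
$$H^m(C)\otimes S^aL_\C\to S^mL_\C\otimes S^aL_\C\to S^{w-2}L_\C$$
sends it to $\pm c_d$, with a sign independent of $d$.
\end{proof}

\subsection{Periods}
Write $a_d(f)$ for the $d$th Fourier coefficient of a modular form $f$. For the classical facts used below see \cite[Chapter VII]{Se}.

\begin{proposition}\label{prop:periods}
If a finite sum $\sum r_dc_d$ vanishes, then $\sum r_da_d(f)=0$ for every $f\in\cM_w$.
\end{proposition}

\begin{proof}
Let $e_1,e_2$ be the standard basis of $L$. Pairs $(x,y)$ with $y(x)=d$ correspond to integer matrices $g$ of determinant $d$, by $x=ge_1$ and $y=\det(\,\cdot\,,ge_2)$. Under this correspondence $\gamma_{x,y}=g\gamma$ as co-oriented geodesics, where $\gamma$ is the imaginary axis. So $c_d$ is dual to the locally finite cycle $\sum_gg\gamma\otimes(ge_1)^{w-2}$. It suffices to treat normalized cuspidal Hecke eigenforms and the Eisenstein series, since these span $\cM_w$.

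Let $f$ be a normalized cuspidal eigenform. The formula
$$\omega_f(x^{w-2})=f(z)(x_1-x_2z)^{w-2}\,dz$$
defines a closed invariant $1$-form with values in the dual of $S^{w-2}L_\C$. It decays rapidly at the cusp, so its integral over a combination of geodesics between cusps depends only on the locally finite homology class. If $g$ has determinant $d$ and automorphy factor $j(g,z)$, then
$$g^*\big(\omega_f((ge_1)^{w-2})\big)=d^{\,w-1}j(g,z)^{-w}f(gz)\,dz.$$
The sum of these over the cosets $\SL_2(\Z)g$ is $(T_df)(z)\,dz=a_d(f)f(z)\,dz$. So, up to a non-zero factor independent of $d$, the integral of $\omega_f$ over the cycle dual to $c_d$ is
$$a_d(f)\int_0^{i\infty}f(z)\,dz=a_d(f)\,\frac i{2\pi}L(f,1).$$
By the functional equation $L(f,1)$ is a non-zero multiple of $L(f,w-1)$. Since $w\geq12$, this is an absolutely convergent Euler product, and so is non-zero. Hence $\sum r_da_d(f)=0$.

For the Eisenstein series, evaluate $c_d$ on a closed horocycle of height greater than $d$. We give it the coefficient $x^{w-2}\mapsto x_2^{w-2}$, which is invariant under $z\mapsto z+1$. Let $x$ and $x'$ be the columns of $g$. If $x_2x_2'\neq0$, then $g\gamma$ is a semicircle of diameter $d/|x_2x_2'|\leq d$, and it misses the horocycle. If $x_2=0$ the coefficient vanishes, because $w>2$. If $x_2'=0$, then $x_2=\pm c$ for a positive divisor $c$ of $d$, and $x_1'=-d/x_2$. Up to translation there are $c$ choices for $x_1$. All of these geodesics have $g(0)=\infty$, so they cross the horocycle with the same sign. The value of $c_d$ is therefore $\pm2\sum_{c\mid d}c^{w-1}$, which is a fixed non-zero multiple of the $d$th coefficient of the Eisenstein series.
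\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modular}]
By Corollary~\ref{cor:relations} and Proposition~\ref{prop:periods}, $\zeta_d\mapsto a_d$ is a well-defined linear map from the span of the $\zeta_d$ in $H^{n-1}(\Out(F_n);S^aH\otimes\det)$ to $\cM_w^*$. A non-zero modular form of positive weight is not constant, so the functionals $a_d$ with $d\geq1$ span $\cM_w^*$. Thus the map is onto.
\end{proof}

\section{Consequences for $\Out(F_n)$ and hairy graph homology}\label{sec:implications}

Bartholdi \cite{Ba} computed that $H_8(\Out(F_7);\Q)\cong\Q$. Theorem~\ref{thm:tetra} proves the lower bound by hand, and together with his upper bound it identifies the class.

\begin{corollary}
The group $H_8(\Out(F_7);\Q)$ is generated by the generalized Morita class of the tetrahedron. In particular it is in the image of the assembly map $H_2(\Gamma_{1,3})^{\otimes4}\to H_8(\Out(F_7))$, and it is carried by an abelian subgroup.
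\end{corollary}

Next take $a=0$ in Theorem~\ref{thm:modular} and dualize.

\begin{corollary}\label{cor:sign}
For all $n\geq2$ we have $\dim H_{n-1}(\Out(F_n);\det)\geq\dim\cM_n$. For even $n$, the index two subgroup $\ker(\det)\leq\Out(F_n)$ therefore has $(n-1)$st Betti number at least $\lfloor n/12\rfloor$.
\end{corollary}

The second statement follows from the first by Shapiro's lemma. These classes lie at about half of the virtual cohomological dimension $2n-3$. The first inequality is an equality for all $n\leq8$ by the tables of \cite{GVW}. The first cusp form appears at $n=12$, beyond the range of those tables.

\begin{corollary}\label{cor:hairy}
Let $n\geq2$, let $r$ be odd and let $0\leq j\leq r$. Then $H_{n-1,n}(\hairy_V)$ contains
$$\SF{(r^{n-1},\,j)}(V)\otimes\cM_{n+r-j}.$$
\end{corollary}

\begin{proof}
For $\lambda=(r^{n-1},j)$ we have $\SF\lambda H^*\cong S^{r-j}H\otimes\det^{-r}$, and $\det^{-r}=\det$ because $r$ is odd. Apply Lemma~\ref{lem:summand} with $k=n-1$ and Theorem~\ref{thm:modular} with $a=r-j$.
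\end{proof}

For $n=2$ these are the summands $\SF{(2k+1,2\ell+1)}(V)\otimes\cM_{2k-2\ell+2}$ found by Conant, Kassabov and Vogtmann. They showed in \cite[\S3]{CKV2} that, for $\dim V$ large, each copy of $\SF\lambda(V)$ in $H_k(\hairy_V)$ gives a copy of the irreducible symplectic module with partition $\lambda$ in $H_k(\lplus_V)$. So the modular forms in the abelianization of $\lplus$ begin a family which runs through every positive homological degree.

Two questions remain. We do not know whether the first inequality of Corollary~\ref{cor:sign} is always an equality. Nor do we know whether $\mu_Q$ is non-zero for any trivalent graph with $m\geq6$ vertices. For such a graph a double cover of $Q$ gives a unipotent group of rank $m^2/2$, while $A_Q$ has rank $2m$. These agree only when $m=4$, so a different cocycle would be needed.

\begin{thebibliography}{CHKV}

\bibitem[AB]{AB} A. Ash and A. Borel, \emph{Generalized modular symbols}, in: Cohomology of arithmetic groups and automorphic forms, Lecture Notes in Math. 1447, Springer, 1990, 57--75.

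\bibitem[Ba]{Ba} L. Bartholdi, \emph{The rational homology of the outer automorphism group of $F_7$}, New York J. Math. 22 (2016), 191--197.

\bibitem[BCG]{BCG} N. Bergeron, P. Charollois and L. Garc\'ia, \emph{Transgressions of the Euler class and Eisenstein cohomology of $\GL_N(\Z)$}, Jpn. J. Math. 15 (2020), 311--379.

\bibitem[Br]{Br} R. Branchereau, \emph{Eisenstein classes and generating series of modular symbols in $\SL_N$}, preprint.

\bibitem[BV]{BV} M. Bridson and K. Vogtmann, \emph{Automorphism groups of free groups, surface groups and free abelian groups}, arXiv:math/0507612.

\bibitem[BW]{BW} S. Brun and T. Willwacher, \emph{Graph homology computations}, New York J. Math. 30 (2024).

\bibitem[CHKV]{CHKV} J. Conant, A. Hatcher, M. Kassabov and K. Vogtmann, \emph{Assembling homology classes in automorphism groups of free groups}, Comment. Math. Helv. 91 (2016), 751--806.

\bibitem[CKV1]{CKV1} J. Conant, M. Kassabov and K. Vogtmann, \emph{Hairy graphs and the unstable homology of $\mathrm{Mod}(g,s)$, $\Out(F_n)$ and $\Aut(F_n)$}, J. Topol. 6 (2013), 119--153.

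\bibitem[CKV2]{CKV2} J. Conant, M. Kassabov and K. Vogtmann, \emph{Higher hairy graph homology}, Geom. Dedicata 176 (2015), 345--374.

\bibitem[CV]{CV} J. Conant and K. Vogtmann, \emph{Morita classes in the homology of automorphism groups of free groups}, Geom. Topol. 8 (2004), 1471--1499.

\bibitem[Ge]{Ge} E. Getzler, \emph{Resolving mixed Hodge modules on configuration spaces}, Duke Math. J. 96 (1999), 175--203.

\bibitem[GVW]{GVW} M. Grego, T. V\'itek and T. Willwacher, \emph{The homology of $\Out(F_8)$ and $\Aut(F_7)$}, arXiv:2609.30872.

\bibitem[GL]{GL} F. Grunewald and A. Lubotzky, \emph{Linear representations of the automorphism group of a free group}, Geom. Funct. Anal. 18 (2009), 1564--1608.

\bibitem[Ko]{Ko} M. Kontsevich, \emph{Formal (non)commutative symplectic geometry}, in: The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, 1993, 173--187.

\bibitem[KMP]{KMP} A. Kupers, J. Miller and P. Patzt, preprint on the non-triviality of the Morita classes, as cited in \cite{GVW}.

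\bibitem[Mo]{Mo} S. Morita, \emph{Structure of the mapping class groups of surfaces: a survey and a prospect}, Geom. Topol. Monogr. 2 (1999), 349--406.

\bibitem[Se]{Se} J.-P. Serre, \emph{A course in arithmetic}, Graduate Texts in Mathematics 7, Springer, 1973.

\end{thebibliography}

\end{document}
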